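\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\f}{\boldsymbol{f}}
\newcommand{\h}{\boldsymbol{h}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ann}{Ann}

\begin{document}
\title[Exact poles of Archimedean zeta functions]{The exact poles of Archimedean zeta functions for non-degenerate mappings}
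\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K=\R$ or $\C$, and let $\f=(f_1,\dots,f_l)$ be a germ of $K$-analytic mapping in $n$ variables which is non-degenerate for its Newton polyhedron. Over $\R$, Le\'on-Cardenal, Veys and Z\'u\~niga-Galindo, following Denef and Sargos, attached to the facets of the polyhedron a list of candidate poles for the local zeta function of $\f$. We replace this list by the exact one. For both fields, every $l\geq1$, every Newton polyhedron and every $s_0$, we give a combinatorial formula for the largest order that a pole at $s_0$ can have. The monomial ideal containing the $f_i$ may also be prescribed. Over $\C$ a generic mapping has all these poles, with these orders. For $l>n$ the same holds over $\R$, and the order is the largest codimension of a face satisfying a simple arithmetic condition.
\end{abstract}
\maketitle

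\section{Introduction}

Throughout, $K$ is $\R$ or $\C$. A $K$-analytic mapping $\f=(f_1,\dots,f_l)$, defined near $0\in K^n$ and vanishing there, and a test function $\Phi$ determine the local zeta function
\[
Z_\Phi(s,\f)=\int_{K^n}\Phi(x)\,|\f(x)|_K^s\,dx,\qquad \operatorname{Re}(s)>0 .
\]
It extends meromorphically to $\C$, with negative rational poles, see \cite{Ber}, \cite{LVZ}. Suppose that $\f$ is non-degenerate for its Newton polyhedron $\Gamma$ and that $\Phi$ has small support. For $l=1$ and $K=\R$, Varchenko \cite{Var} obtained candidate poles from a toric resolution, and Denef and Sargos \cite{DS1} showed that only the facets of $\Gamma$ contribute. The main theorem of Le\'on-Cardenal, Veys and Z\'u\~niga-Galindo \cite{LVZ} extends this to all $l$, still over $\R$: the poles lie in
\begin{equation}\label{old}
(-l-\N)\ \cup\ \bigcup_\xi\Big(-\frac{\xi_1+\dots+\xi_n+\N}{d(\xi)}\Big),
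\end{equation}
where $\xi$ runs over the primitive normals of the facets $\langle\xi,\cdot\rangle=d(\xi)>0$. They also bound the orders. Over $\C$, a list in terms of the facets was obtained for one polynomial by Aroca, G\'omez-Morales and Le\'on-Cardenal \cite{AGL}.

Much less is known about which candidates are poles. The first candidate is studied in \cite{Var}, \cite{DS2} and \cite{DNS}. Davis, L\H{o}rincz and Yang \cite{DLY} identified the largest non-trivial pole of a holomorphic function, with its order, and produced further poles by Hodge theory. Blanco \cite{Bl} treated generic plane branches. For monomial ideals, Budur, Musta\c{t}\u{a} and Saito \cite{BMS} described a related set, the roots of the Bernstein--Sato polynomial, by semigroups attached to the faces of $\Gamma$.

In this paper we fix a monomial ideal $\mathfrak a$ with Newton polyhedron $\Gamma$, and consider the non-degenerate mappings with polyhedron $\Gamma$ and components in $\mathfrak a$. Theorem \ref{ThA} shortens the list \eqref{old}, holds over both fields, and is exact, orders included, as soon as $l>n$. For smaller $l$ further cancellations occur. Theorem \ref{ThB}, our main result, accounts for all of them: it computes, for every $s_0$, the largest order of a pole at $s_0$ in this class of mappings. There is no restriction on $K$, $l$, $\mathfrak a$ or $s_0$. Special members of the class can have fewer poles, see Example \ref{cusp}, so the monomials alone do not determine the poles of each individual mapping.

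The proof treats the coefficients as variables. The zeta distribution is then the Fourier transform of a homogeneous distribution on a toric variety, as in the theory of Gel'fand, Kapranov and Zelevinsky \cite{GKZ}. We expand it along a regular triangulation. This expansion is a distributional form of their $\Gamma$-series, with nilpotent parameters as in \cite{St}; for complex integrals with generic exponents compare \cite{MH}. The new points are that the expansion detects the supports of the polar coefficients, and that the real case can be reduced to twisted complex ones. To pass from functions to mappings we use $\sum t_if_i$, a device which Musta\c{t}\u{a} \cite{Mu} applied to Bernstein--Sato polynomials and $p$-adic zeta functions.

\section{Newton Polyhedra and Triangulations}

\subsection{The data}
We have $0\in\N$, and $\one=(1,\dots,1)$. With $\|\cdot\|$ the Euclidean norm, put
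\[
|y|_K=\|y\|,\ \ \kappa=2\quad\text{if }K=\R;\qquad |y|_K=\|y\|^2,\ \ \kappa=1\quad\text{if }K=\C .
\]
For a vector exponent, $|x|^\alpha$ means $\prod|x_i|_K^{\alpha_i}$. For a multi-index, $|b|=\sum b_j$. We write $\gamma(s)$ for the value of Euler's gamma function at $s/\kappa$, and $\widehat\phi(s)=\int_0^\infty\phi(r)r^{s-1}dr$.

Fix a finite non-empty set $A\subset\N^n\smallsetminus\{0\}$. Let $\mathfrak a$ be the ideal generated by the $x^m$, $m\in A$, and let $\Gamma$ be the convex hull of $A+\R_+^n$. Let $\delta\leq n-1$ be the largest dimension of a compact face of $\Gamma$. A germ $\f$ with components in $\mathfrak a$ can be written as
\begin{equation}\label{form}
\f(x)=\sum_{m\in A}(C_m+g_m(x))\,x^m,\qquad C_m\in K^l,\quad g_m(0)=0 .
\end{equation}
Let $C\in K^{l\times A}$ be the matrix with columns $C_m$, and put $\f_C=\sum C_mx^m$. For a compact face $\tau$ put $\f_\tau=\sum_{m\in A\cap\tau}C_mx^m$.

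\begin{definition}
The matrix $C$ is \emph{non-degenerate}, and $\f$ is \emph{of type $A$}, if for every compact face $\tau$ the differential of $\f_\tau$ has rank $l$ at each zero of $\f_\tau$ in $(K^\times)^n$.
\end{definition}

By quasi-homogeneity this rank is at most $\dim\tau$. Hence `of type $A$' means that $\f$ has components in $\mathfrak a$, has Newton polyhedron $\Gamma$, and is strongly non-degenerate at the origin in the sense of \cite{VZ}, \cite{LVZ}. If $l>\delta$, the condition says that no $\f_\tau$ vanishes on $(K^\times)^n$. By Bertini's theorem the non-degenerate matrices contain a dense open set. Taking for $A$ the minimal elements of $\Gamma\cap\N^n$, one obtains all strongly non-degenerate mappings with polyhedron $\Gamma$.

\begin{definition}\label{polar}
Let $s_0$ be a negative rational number. A face $\tau$ of $\Gamma$ is \emph{polar} for $s_0$ if there are $j\in\kappa\N$ and $m\in\kappa\N^n$ such that
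\[
x^m\in\mathfrak a^j\qquad\text{and}\qquad\frac{m+\one}{j-s_0}\ \text{ lies in the affine span of }\tau .
\]
We denote by $\rho(s_0)$ the largest codimension of a polar face. (The face $\Gamma$ is always polar.)
\end{definition}

If $\xi$ is the normal of a facet containing a polar face, then $d(\xi)>0$ and
\begin{equation}\label{facet}
s_0=-\frac{|\xi|+k}{d(\xi)},\qquad k=\langle\xi,m\rangle-j\,d(\xi)\in\kappa\N .
\end{equation}

\subsection{Regular triangulations}
Write $A=\{m_{n+1},\dots,m_N\}$, and define vectors of $\Z^{n+1}$ by
\[
a_j=(e_j,0)\quad(j\leq n),\qquad a_j=(m_j,1)\quad(j>n).
\]
Let $\cA$ be the matrix with columns $a_j$, and $\cC$ the cone they span. We identify a face $\Theta$ of $\cC$ with the set of $j$ such that $a_j\in\Theta$, and write $\R\Theta$ for its linear span. For $w\in\R^N$ put
\[
P(w)=\{\eta\in\R^{n+1}\mid\langle a_j,\eta\rangle\leq w_j\text{ for all }j\}.
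\]
The \emph{cells} of $w$ are the sets $\{j\mid\langle a_j,\eta\rangle=w_j\}$ with $\eta\in P(w)$, the empty set included. For generic $w$ they form a \emph{regular triangulation} $\cT$ of $\cC$, and the vectors defining $\cT$ form an open cone.

For a maximal simplex $\sigma\in\cT$ and $\epsilon\in\C^{n+1}$, let $\epsilon^\sigma\in\C^N$ be the vector supported on $\sigma$ with $\cA\epsilon^\sigma=\epsilon$. For a holomorphic germ $\Psi$ in variables $D=(D_1,\dots,D_N)$ we define a meromorphic germ in $\epsilon$ by
\[
\int_\cT\Psi=\sum_{\sigma}\frac{\Psi(\epsilon^\sigma)}{|\det\sigma|\,\prod_{j\in\sigma}\epsilon_j^\sigma},\qquad\det\sigma=\det(a_j)_{j\in\sigma}.
\]
Thus $\int_\cT D^b$ is a rational function, homogeneous of degree $|b|-n-1$, and it is zero unless $\supp b\in\cT$. If $y\in\R^N$ defines $\cT$ and $\operatorname{Re}\epsilon$ is interior to $\cC$, Brion's formula for the simple polyhedron $P(y)$ reads (see \cite{Br}, \cite{Ba})
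\begin{equation}\label{brion}
\int_{P(y)}e^{\langle\epsilon,\eta\rangle}d\eta=\int_\cT e^{\langle y,D\rangle}.
\end{equation}

\subsection{The numbers $\rho_r$}\label{rhor}
Let $\omega_j=-1$ for $j\leq n$ and $\omega_j=0$ for $j>n$. Let $\cT$ be the triangulation defined by $M\omega+w'$, where $w'\in\Z^N$ is generic and the integer $M$ is large. Each $\nu\in\cT$ lies in a smallest cell of $\omega$, which we call $G(\nu)$.

Fix a rational $s_0<0$, and put $\beta_0=(\one,-s_0)$ and $\mathbf e=(0,\dots,0,-1)$. An \emph{exponent} is a vector $q\in\Q^N$ with $\cA q=\beta_0$. For any $q\in\Q^N$ we set $\nu(q)=\{j\mid q_j\notin-\N\}$.

\begin{definition}\label{adm}
(1) A simplex $\nu'\in\cT$ is a \emph{companion} of an exponent $q$ under the following condition. For $K=\C$: $\nu'=\nu(q')$ for some exponent $q'\in q+\Z^N$. For $K=\R$: $q_j\in\Z$ for all $j\notin\nu'$, and
\begin{equation}\label{parity}
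\sum_{j\notin G(\nu')}q_ja_j\ \in\ 2\Z^{n+1}+\sum_{j\in G(\nu')}\Z a_j .
\end{equation}

(2) Let $r\in\N$. A vector $b\in\N^N$ is \emph{$r$-adapted} to $(q,\nu')$ if $b_j\geq1$ for all $j\in\nu(q)\cup\nu'$, and $b_j\geq2$ for all but at most $r$ of the indices $j>n$ that satisfy $j\in\nu(q)\cap\nu'$ and $q_j\in\Z$.

(3) The vector $b$ is \emph{$r$-admissible} if it is $r$-adapted to some exponent and one of its companions.
\end{definition}

The next lemma shows that for admissible $b$ the function $\int_\cT D^b$ is regular at $\epsilon=\mathbf e$. We call its value $I(b)\in\Q$, and define
\[
\rho_r(A,s_0)=\max\big(\{0\}\cup\{\,n+1-|b|\ :\ b\text{ is $r$-admissible and }I(b)\neq0\,\}\big).
\]
Only the finitely many $b$ with $|b|\leq n$ and $\supp b\in\cT$ matter. For these, admissibility is a question about linear equations, inequalities and congruences in integers. Proposition \ref{key} will show that $\rho_r$ does not depend on $w'$.

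\begin{lemma}\label{comb}
If $b$ is $r$-admissible, then $\int_\cT D^b$ is regular at $\mathbf e$. One has $\rho_r(A,s_0)\leq\rho(s_0)$, with equality if $r>\delta$, and also if $r=\delta$ and $s_0\notin\Z$.
\end{lemma}

\begin{proof}
We have $\cA\N^N=\{(m,j)\mid x^m\in\mathfrak a^j\}$. So the polar faces of $\Gamma$ correspond, with the same codimension, to the faces $\Theta$ of $\cC$ such that
\begin{equation}\label{polarC}
\beta_0+v\in\R\Theta\quad\text{for some }v\in\cA\N^N\cap\kappa\Z^{n+1}.
\end{equation}
By \eqref{facet}, the linear form $L\geq0$ defining a facet of $\cC$ through such a $\Theta$ satisfies $L(\mathbf e)>0$.

Let $\nu\in\cT$, with indicator vector $1_\nu$, and suppose that the smallest face $\Theta\supset\nu$ satisfies \eqref{polarC}. Differentiating \eqref{brion} in the $y_j$, $j\in\nu$, shows that $\int_\cT D^{1_\nu}e^{\langle y,D\rangle}$ is the integral of $e^{\langle\epsilon,\eta\rangle}$, for a Lebesgue measure, over the face of $P(y)$ attached to $\nu$. The recession cone of this face is spanned by the forms $-L$ above and has dimension $\codim\Theta$. So the integral is holomorphic near $\epsilon=\mathbf e$. Since this holds for an open set of $y$, and the numerator of $\int_\cT D^{1_\nu}e^{\langle y,D\rangle}$ over a common denominator is entire, it holds for all $y$. Hence $\int_\cT D^b$ is regular at $\mathbf e$ for all $b\geq1_\nu$. At $\epsilon=\varepsilon\mathbf e$ the integral equals
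\[
\sum_{b\geq1_\nu}I(b)\,\varepsilon^{|b|-n-1}\frac{y^{b-1_\nu}}{(b-1_\nu)!},
\]
and it is comparable to $\varepsilon^{-\codim\Theta}$ as $\varepsilon\to0^+$. Therefore
\begin{equation}\label{maxb}
\max\{n+1-|b|\ :\ b\geq1_\nu,\ I(b)\neq0\}=\codim\Theta .
\end{equation}

Let $b$ be adapted to an exponent $q$ and a companion $\nu'$. We may assume $\nu=\supp b\in\cT$. Let $\Theta$ be the smallest face containing $\nu$. Then $v=-\sum_{j\notin\Theta}q_ja_j$ lies in $\cA\N^N$, and $\beta_0+v\in\R\Theta$. If $K=\R$, we have $G(\nu')\subset\Theta$, because the intersection of a cell with a face is a cell. By \eqref{parity} we can then make $v$ even by adding some of the $a_j$, $j\in\Theta$. So $\Theta$ satisfies \eqref{polarC}, which gives the regularity and, by \eqref{maxb}, the inequality.

Conversely, let $\Theta$ satisfy \eqref{polarC} with $v=\cA k$, $k\in\N^N$. Choose $\nu\in\cT$ spanning $\R\Theta$, and let $q$ be the exponent such that $q+k$ is supported on $\nu$. Then $\nu(q)\subset\nu$. Over $\C$ the simplex $\nu(q)$ is a companion of $q$, and over $\R$ the simplex $\nu$ is one. Since $\nu$ lies in a cell of $\omega$, the points $m_j$ with $j\in\nu$, $j>n$, lie in a compact face of $\Gamma$. So there are at most $\delta+1$ of them. If $s_0\notin\Z$, one of the corresponding $q_j$ is not an integer. In both cases of the statement every $b\geq1_\nu$ is thus $r$-admissible, and \eqref{maxb} gives $\rho_r\geq\codim\Theta$.
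\end{proof}

\section{Poles of Local Zeta Functions and Their Orders}

Let $\ord_{s_0}(\f)$ be the least $k\geq0$ such that $(s-s_0)^kZ_\Phi(s,\f)$ is holomorphic at $s_0$ for all $\Phi$ supported in some neighborhood of the origin. A set is \emph{residual} if it contains a countable intersection of dense open sets. In both theorems $s_0$ ranges over the negative rational numbers.

\begin{theorem}\label{ThA}
Let $K=\R$ or $\C$, and $l\geq1$.

\noindent(1) Every $\f$ of type $A$ admits a neighborhood $V$ of the origin such that, for all $s_0$ and all $\Phi$ supported in $V$, the order of the pole of $Z_\Phi(s,\f)$ at $s_0$ is at most $\rho(s_0)+1$. It is at most $\rho(s_0)$ if $s_0\notin-l-\kappa\N$ or if $l>\delta$.

\noindent(2) If $l\geq\delta+2$, in particular if $l>n$, then for $C$ in a residual subset of $K^{l\times A}$ one has $\ord_{s_0}(\f_C)=\rho(s_0)$ for all $s_0$.
\end{theorem}

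By \eqref{facet}, part (1) contains the main theorem of \cite{LVZ}, including its bound on the orders. To state the result for all $l$, let
\[
A^{[l]}=\{(e_i,m)\mid1\leq i\leq l,\ m\in A\}\subset\N^{l+n},\qquad R_l(s_0)=\rho_0(A^{[l]},s_0).
\]

\begin{theorem}\label{ThB}
Let $K=\R$ or $\C$, and $l\geq1$. For every $s_0$, the maximum of $\ord_{s_0}(\f)$ over all mappings $\f=(f_1,\dots,f_l)$ of type $A$ equals $R_l(s_0)$. More precisely:

\noindent(1) Every $\f$ of type $A$ admits a neighborhood $V$ of the origin such that, for all $s_0$ and all $\Phi$ supported in $V$, the order of the pole of $Z_\Phi(s,\f)$ at $s_0$ is at most $R_l(s_0)$.

\noindent(2) If $K=\C$, then for $C$ in a residual subset of $\C^{l\times A}$ one has $\ord_{s_0}(\f_C)=R_l(s_0)$ for all $s_0$. If $K=\R$, then for each $s_0$ this equality holds on a residual subset of a non-empty open set of matrices.

\noindent(3) If $s_0\notin-l-\kappa\N$, then
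\[
R_l(s_0)=\rho_{l-1}(A,s_0).
\]
At the remaining points $R_l(s_0)-\rho_{l-1}(A,s_0)$ is $0$ or $1$.
\end{theorem}

The proofs are completed in Section \ref{proofs}.

\begin{example}
Let $K=\C$, $n\geq2$ and $A=\{p_1e_1,\dots,p_ne_n\}$. The only proper face that can be polar is the compact facet, and the only relevant $b$ is the indicator vector of its vertices. Hence $s_0\notin-l-\N$ is a pole for generic $C$ if and only if $s_0=-\sum k_i/p_i$ with integers $k_i\geq1$ such that at most $l-1$ of the numbers $k_i/p_i$ are integers.
\end{example}

\begin{example}\label{cusp}
Let $A=\{(2,0),(1,2),(0,3)\}$. For $l\geq3$ and generic $C$ the poles are simple and form the set $-(5+\kappa\N)/6$. Now let $K=\C$ and $s_0=-1$. There is one exponent $q$ with $\nu(q)$ in the compact facet, and it equals $1$ at both vertices. So $\rho_1(A,-1)=0$, and for $l=2$ no mapping of type $A$ has a pole at $-1$.

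The mapping $((x_1+x_2^2)^2,x_2^3,0)$ is of type $A$. A change of coordinates turns it into $(x_1^2,x_2^3,0)$, which has no pole at $-1$ by Theorem \ref{ThA} for $\{(2,0),(0,3)\}$. So genericity cannot be dropped.
\end{example}

\begin{example}
Let $K=\R$, $m_5=(1,1,0,0)$, $m_6=(0,0,1,1)$ and $s_0=-2$. The compact edge is polar, and $\rho(-2)=3$. We may take as maximal simplices the complements of $1$, of $2$ and of $6$. The simplex $\{3,4,5\}$ is interior, so by \eqref{maxb} we may discard any $b$ whose support contains it. This leaves the exponent $(0,0,0,0,1,1)$, with companions containing $\{5,6\}$. For $b=(0,0,0,0,2,2)$ one finds $I(b)=1$. So $\rho_0(A,-2)=1$, in agreement with the simple pole of $|x_1x_2+x_3x_4|^s$ at $-2$.
\end{example}

\section{Supports of Holonomic Distributions}

\subsection{Tame distributions}
Let a meromorphic function, or a meromorphic family of distributions, be given near a point $\beta_0$, and fix linear coordinates on $\epsilon=\beta-\beta_0$. Expand in a Laurent series in the first coordinate and select one coefficient, expand this in the second coordinate, and so on. We call the resulting operation $\cL$ a \emph{coefficient functional} at $\beta_0$. For a fixed denominator $B$, the value $\cL(\varphi/B)$ is a linear combination of finitely many Taylor coefficients of $\varphi$.

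A function is \emph{constructible} if it is a complex linear combination of products of globally subanalytic functions and logarithms of positive globally subanalytic functions \cite{CM}. We call a distribution on a real vector space \emph{tame} if it is tempered, is annihilated by a holonomic left ideal of the Weyl algebra, and is a finite sum of derivatives of continuous constructible functions.

For non-negative polynomials $P_i\neq0$, Bernstein's functional equation
\[
B(s)\prod P_i^{s_i}=Q(s)\prod P_i^{s_i+1},
\]
with $B\neq0$ a polynomial and $Q$ a polynomial differential operator, continues $\prod P_i^{s_i}$ to a meromorphic family of tempered distributions \cite{Ber}. Iterating the equation shows that its coefficients at rational points are sums of derivatives of continuous constructible functions. The Laurent coefficients of a power $P^s$ are also holonomic \cite{Ber}, hence tame.

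\begin{lemma}\label{supports}
Let $\Lambda\subset T^*\C^N$ be a conic algebraic Lagrangian variety. Consider the left ideals of the Weyl algebra with characteristic variety contained in $\Lambda$.

\noindent(1) The distributions on $\R^N$ annihilated by such an ideal have only finitely many different supports, all semialgebraic.

\noindent(2) The distributions $h$ on $\C^N$ for which $h$ and $\bar h$ are annihilated by such ideals, acting by holomorphic operators, have only finitely many different supports, all complex algebraic.
\end{lemma}

\begin{proof}
Fix an algebraic Whitney stratification whose conormal bundles cover $\Lambda$. By Kashiwara's theorem, the complex $\mathcal F$ of holomorphic solutions of the system is constructible for it, see \cite{Ka} and \cite[Chaps. VIII, XI]{KS}. The sheaf of hyperfunction solutions is $H^N(i^!\mathcal F)$, where $i:\R^N\to\C^N$ is the inclusion. It is locally constant on the strata of a fixed semialgebraic Whitney refinement compatible with $\R^N$. So the support of a section is a union of connected components of strata.

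For (2), use the product stratification of the complexification $\C^N\times\overline{\C^N}$. As a real manifold this space is $\C^N\times\C^N$, and $i$ is the diagonal. So the refinement can be chosen complex algebraic. The support is then closed and constructible, hence algebraic.
\end{proof}

\subsection{Initial terms}
Let $h$ be tame on $\R^N$ and $w\in\Z^N\smallsetminus\{0\}$. For $\lambda>0$ put $h_\lambda(y)=h(\lambda^{w_1}y_1,\dots,\lambda^{w_N}y_N)$. The integral $\mathcal M(\zeta)=\int_0^1\lambda^{\zeta-1}h_\lambda\,d\lambda$ converges for large $\operatorname{Re}\zeta$. A holonomic ideal has a non-zero $b$-function $B$ for the weight $w$ \cite[Section 5.1]{SST}. This means that $B(\sum w_iy_i\partial_i)h=\sum_{j\geq1}Q_jh$, where $Q_j$ has weight $j$. Thus $B(-\zeta)\mathcal M(\zeta)-\sum Q_j\mathcal M(\zeta+j)$ is a polynomial in $\zeta$, and $\mathcal M$ extends to a meromorphic family of tempered distributions. We call its polar coefficients the \emph{initial terms} of $h$.

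For a closed set $S$, let $\lim_wS$ be the set of limits of sequences $y_i$ with $\lambda_i^wy_i\in S$ and $\lambda_i\to0^+$.

\begin{lemma}\label{flat}
The union of the supports of the initial terms of $h$ is a dense subset of $Y=\lim_w\supp h$.
\end{lemma}

\begin{proof}
The initial terms clearly vanish outside $Y$. Suppose that they all vanish on an open set meeting $Y$. By Lemma \ref{supports}, $Y$ is semialgebraic. After permuting the coordinates, we can find in this open set a closed box $B'\times B''$ in which $Y$ is the graph of a continuous map from $B'$ to the interior of $B''$. For small $\lambda$, the support of $h_\lambda$ in this box lies in $B'\times B_0''$, where $B_0''$ is a fixed compact set interior to $B''$. Let $\chi$ be a cut-off function in $B''$, equal to $1$ near $B_0''$, and consider the distribution in $y'$
\[
p(\lambda,y',\eta)=\int h_\lambda(y',y'')\,\chi(y'')\,e^{\langle\eta,y''\rangle}dy''.
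\]
It does not depend on $\chi$, which we may take either smooth, or semialgebraic and of a high finite class.

Parametric integrals of constructible functions are constructible \cite[Theorem 1.3]{CM}. So, for $\eta$ in a bounded real box, $p$ is a finite sum of $y'$-derivatives of constructible functions of $(\lambda,y',\eta)$. By the preparation theorem \cite[Theorem 2.4]{CM}, after passing to smaller boxes in $y'$ and $\eta$, each non-zero subanalytic function involved is, for small $\lambda$, a rational power of $\lambda$ times an analytic unit in $(\lambda^{1/e},y',\eta)$, for some integer $e$. Hence $p$ has there a convergent expansion $\sum p_{r,i}(y',\eta)\lambda^r(\log\lambda)^i$.

Up to non-zero constants, the $p_{r,i}$ are integrals of initial terms against $\chi e^{\langle\eta,y''\rangle}$. So they vanish, and $p=0$ on the smaller boxes. As $p$ is entire in $\eta$, we get $h_\lambda=0$ in the part of $B'\times B''$ over an open subset of $B'$, for all small $\lambda$. This is impossible, since that part meets $Y$.
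\end{proof}

For a distribution $h(x,c)$ on $K^n\times K^p$, let $\pi$ be the projection to $K^p$ and
\[
\Sigma(h)=\{c\mid(0,c)\in\supp h\}.
\]
Suppose that $h$ is tame, and that the distribution $|\lambda|_K^\zeta h(\lambda y,c)$ on $K^{1+n}\times K^p$, defined for large $\operatorname{Re}\zeta$, extends meromorphically. For Laurent coefficients of powers of polynomials this follows from the functional equation. We call the polar coefficients of this family the \emph{tangent terms} of $h$.

\begin{corollary}\label{tangent}
Each tangent term $g$ satisfies $\pi(\supp g)=\Sigma(g)$, and $\Sigma(h)$ is the closure of the union of these sets.
\end{corollary}

\begin{proof}
The support of $g$ lies in $\lambda=0$ and is stable under $(\lambda,y)\mapsto(\lambda/r,ry)$, $r>0$. This gives the first assertion, and clearly $\Sigma(g)\subset\Sigma(h)$. Suppose that all tangent terms vanish over an open set $U\subset K^p$. Let $\psi(y,c)$ be a test function on $K^n\times U$ that transforms by a character when $y$ is multiplied by scalars of modulus one. Multiply $\psi$ by a radial cut-off in $\lambda$ and by the matching power of $\lambda$ or $\bar\lambda$. Testing with this product shows that $\langle\mathcal M(\zeta),\psi\rangle$ is entire, for the weight that is $1$ on $x$ and $0$ on $c$. Such $\psi$ span a dense subspace, so all initial terms vanish over $U$. For this weight $Y$ contains $\{0\}\times\Sigma(h)$. By Lemma \ref{flat}, $U$ does not meet $\Sigma(h)$.
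\end{proof}

\section{Toric Distributions}

\subsection{Definition and Fourier transform}
For $\operatorname{Re}\beta$ interior to $\cC$, define a tempered distribution on $K^N$ by
\[
\langle\mu_K(\beta),\psi\rangle=\int_{(K^\times)^{n+1}}\psi(z^{a_1},\dots,z^{a_N})\,|z|^\beta\,d^\times z .
\]
The Haar measure is normalized so that its image under the maps $r_i=|z_i|_K$ is $d^\times r=\prod dr_i/r_i$. For $v\in\Z^{n+1}$, we define $\mu_\C^v(\beta)$ by inserting the factor $\bar z^v$; it converges when $\operatorname{Re}\beta+v/2$ is interior to $\cC$.

Let $u$ be the coordinates of $K^N$, with $x=(u_1,\dots,u_n)$. Let $H_K(\beta)$ and $H_\C^v(\beta)$ be the Fourier transforms in the variables $u_j$, $j>n$. The dual variables are $c_j$, and the kernel is $\exp(i\operatorname{Tr}_{K/\R}\sum c_ju_j)$. Put $F(x,c)=\sum_{j>n}c_jx^{m_j}$. The formula for the Fourier transform of a quasi-character of $K^\times$, applied to $z_{n+1}$, gives
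\begin{equation}\label{FT}
H_K(\alpha,-s)\doteq\frac{\gamma(-s)}{\gamma(s+1)}\,|x|^{\alpha-\one}\,|F(x,c)|_K^s,
\end{equation}
where $\doteq$ means equality up to an entire factor without zeros. For $H_\C^v$ the gamma factor changes, and a Laurent monomial in $\bar x$ and $\bar F$ appears. Hence all these families extend meromorphically to $\C^{n+1}$.

The distributions $\mu$ are annihilated by the ideal of the toric variety $X$, the closure of the image of $z\mapsto(z^{a_j})$. They also satisfy the Euler equations $\sum_ja_j\partial_ju_j\,\mu=\beta\mu$. So $\cL\mu$ is annihilated by the ideal of $X$ and by powers of the components of $\sum a_j\partial_ju_j-\beta_0$. Over $\C$ the analogous antiholomorphic equations hold too. The ideal of $X$ is homogeneous in the $u_j$, $j>n$. Therefore, after the Fourier transform, the principal symbols of these operators define the union of the conormal bundles of the finitely many torus orbits of $X$, with $u_j$ and its dual variable exchanged for $j>n$. This Lagrangian variety depends only on $A$. Consequently, \emph{for rational $\beta_0$ the distributions $\cL H_\R$ and $\cL H_\C^v$ are tame, and they have only finitely many different supports}, by Lemma \ref{supports}. These supports are stable under the torus action $(x,c_j)\mapsto((z_ix_i)_i,z^{-a_j}c_j)$, and in particular conic in $c$.

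Call $\phi=\prod_j\phi_j(u_j)$ \emph{simple} if each $\phi_j\in C_c^\infty([0,\infty))$ is constant near $0$. Put $O(\phi)=\{j\mid\phi_j(0)=0\}$ and $\phi_K(u)=\prod\phi_j(|u_j|_K)$. The \emph{elementary} test functions are $u^k\phi_\R$ over $\R$, and $u^k\bar u^{k'}\phi_\C$ over $\C$. Here $\phi$ is simple, and $k,k'\in\Z^N$ are non-negative outside $O(\phi)$. By Taylor and Fourier expansion they span a dense subspace of the Schwartz space. On them our distributions reduce to the integrals
\begin{equation}\label{J}
\begin{split}
J(\phi;\beta)&=\int_{(0,\infty)^{n+1}}\phi(r^{a_1},\dots,r^{a_N})\,r^\beta\,d^\times r\\
&=\int_{\R^N}\Big(\int_{P(y)}e^{\langle\beta,\eta\rangle}d\eta\Big)\prod_j(-\theta_j\phi_j)(e^{y_j})\,dy,
\end{split}
\end{equation}
where $\theta_j=u_j\partial_j$. The outer integrand has compact support. By \eqref{brion}, $J$ is meromorphic, with poles on hyperplanes spanned by vectors $a_j$.

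\subsection{From $\R$ to $\C$}
The Weyl algebra $\C\langle u,\partial_u\rangle$ acts on distributions on $\R^N$ and, by holomorphic operators, on distributions on $\C^N$. Codimensions are taken over the field in question, and $\codim\emptyset=\infty$.

\begin{proposition}\label{compare}
Let $\cL$ be a coefficient functional at any point $\beta_0\in\Q^{n+1}$, and let $\mathcal V=\{v\in2\Z^{n+1}\mid\beta_0+v\in\cC\}$. Then
\begin{gather*}
\Ann(\cL\mu_\R)=\bigcap_{v\in\mathcal V}\Ann(\cL\mu_\C^v),\\
\codim\pi(\supp\cL H_\R)=\min_{v\in\mathcal V}\codim\pi(\supp\cL H_\C^v).
\end{gather*}
\end{proposition}

\begin{proof}
By the Euler equations, the annihilators are graded for $\deg u_j=a_j=-\deg\partial_j$. Let $Q$ be homogeneous of degree $e$. Along $z\mapsto(z^{a_j})$ its transpose acts as $z^ep(\theta)$, for some polynomial $p$. Put
\[
S(k,\phi)=J\big(p(\theta+k)\phi;\ \beta+e+\cA k\big).
\]
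Then $\langle Q\mu_\R,u^k\phi_\R\rangle$ equals $S(k,\phi)$ if $e+\cA k$ is even, and zero otherwise. Likewise $\langle Q\mu_\C^v,u^k\bar u^{k'}\phi_\C\rangle$ equals $S(k,\phi)$ if $e+\cA k=v+\cA k'$, and zero otherwise. Let $\mathcal I_\R$, respectively $\mathcal I_\C$, be the module generated by these values (with $v\in\mathcal V$) over the holomorphic germs at $\beta_0$. Multiplication of $Q\mu$ by a polynomial in $\beta$ is effected by Euler operators. Hence $Q\cL\mu_\R=0$ if and only if $\cL(\mathcal I_\R)=0$, and similarly over $\C$. So it suffices to prove $\mathcal I_\R=\mathcal I_\C$.

Call $(k,\phi)$ \emph{reduced} if $O(\phi)$ is a face $\Theta$ of $\cC$ and $\beta_0+e+\cA k\in\R\Theta$. We claim that $S(k,\phi)$ is a combination, with holomorphic coefficients, of terms $S(k,\phi')$ with $(k,\phi')$ reduced and $O(\phi')\supset O(\phi)$. Let $\Theta$ be the smallest face containing $O(\phi)$. If $(r^{a_j})_j\in\supp\phi$, all the $r^{a_j}$ are bounded, and those with $j\in O(\phi)$ are bounded away from $0$. The same is then true for all $j\in\Theta$. So we can modify these $\phi_j$ near $0$, without changing $S(k,\phi)$, to get $O(\phi)=\Theta$. If the pair is still not reduced, choose a linear form $L$ vanishing on $\Theta$ but not at $\beta_0+e+\cA k$. Integration by parts gives
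\[
L(\beta+e+\cA k)\,S(k,\phi)=-\sum_{j\notin\Theta}L(a_j)\,S(k,\theta_j\phi).
\]
As $O(\theta_j\phi)=\Theta\cup\{j\}$, the claim follows by descending induction on $O(\phi)$.

Thus both modules are generated by reduced pairs. Take a reduced real pair, with face $\Theta$. Put $k'=-2M'1_\Theta$ with $M'$ a large integer, and $v=e+\cA(k-k')$. Then $v\in\mathcal V$, so $S(k,\phi)\in\mathcal I_\C$. Conversely, take a reduced complex pair. Then $(\beta_0+v)+\cA k'\in\R\Theta$, where $\beta_0+v\in\cC$ and $k'\geq0$ outside $\Theta$. Applying a linear form that defines $\Theta$, we see that $k'$ is supported on $\Theta$. Hence $u^{k'}\phi$ is simple, and $S(k,\phi)=S(k-k',u^{k'}\phi)$. This lies in $\mathcal I_\R$, because $e+\cA(k-k')=v$ is even. The first formula is proved.

Holonomic modules have finite length, so finitely many $v$ suffice in the intersection. Apply the Fourier transform and intersect the annihilators with $\C[c]$. A tempered distribution $g$ has finite order, so it is annihilated by a power of any polynomial vanishing on its support. Thus the zero set of $\Ann(g)\cap\C[c]$ is the Zariski closure of $\pi(\supp g)$. The second formula follows, since a semialgebraic set has the dimension of its Zariski closure.
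\end{proof}

\subsection{Expansion along a triangulation}

\begin{proposition}\label{expand}
Let $\cT$ be any regular triangulation of $\cC$, let $\cL$ be a coefficient functional at any point $\beta_0\in\Q^{n+1}$, and let $g=\cL H_\C^v$. Assume that $\pi(\supp g)=\Sigma(g)$. Then $\codim\Sigma(g)\leq r$ if and only if there are $q,q'\in\Q^N$ with
\begin{equation}\label{pairs}
\cA q=\beta_0,\qquad\cA q'=\beta_0+v,\qquad q-q'\in\Z^N,
\end{equation}
and a vector $b$, $r$-adapted to $(q,\nu(q'))$, with $\cL\int_\cT D^b\neq0$.
\end{proposition}

\begin{proof}
Let $w\in\Z^N\smallsetminus\{0\}$ define $\cT$. For $q,q'$ as in \eqref{pairs}, put
\[
U_{q,q'}(D)=\bigotimes_jU_j(D_j),\qquad U_j(D_j)=D_j\,|u_j|_\C^{q_j+D_j}\,\bar u_j^{\,q_j'-q_j}\,d^\times u_j .
\]
These families are holomorphic at $D=0$. The value of $U_j$ on $u_j^{k_j}\bar u_j^{k_j'}\phi_j(|u_j|_\C)$ is $D_j\widehat\phi_j(q_j+k_j+D_j)$ if $q_j+k_j=q_j'+k_j'$, and zero otherwise. At $D_j=0$ this expression is $\phi_j(0)$ if $q_j+k_j=0$, and zero otherwise.

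\smallskip\textbf{Step 1.} For $\psi=u^k\bar u^{k'}\phi_\C$ elementary and $\lambda>0$ small, we claim that
\begin{equation}\label{series}
\langle\mu_\C^v(\beta_0+\epsilon),\psi(\lambda^wu)\rangle=\sum_{q,q'}\int_\cT\lambda^{-\langle w,\,q+q'+2D\rangle}\langle U_{q,q'}(D),\psi\rangle .
\end{equation}
Both sides vanish unless $\cA k=v+\cA k'$. In that case put $\beta'=\beta_0+\epsilon+\cA k$, and compute the left side by \eqref{J}. The scaling replaces $y$ by $y-2w\log\lambda$, which defines $\cT$ for small $\lambda$. So \eqref{brion} gives
\[
\sum_\sigma\frac{\lambda^{\langle w,\,k+k'-2(\beta')^\sigma\rangle}}{|\det\sigma|}\prod_{j\in\sigma}\widehat\phi_j\big((\beta')^\sigma_j\big)\prod_{j\notin\sigma}\phi_j(0).
\]
On the right side, a simplex $\sigma$ contributes only for $q+k=q'+k'=(\beta_0+\cA k)^\sigma$, and its contribution is the same.

\smallskip\textbf{Step 2.} Let $T_{q,q'}$ be the partial Fourier transform of $\cL\int_\cT U_{q,q'}$. It vanishes unless $\nu(q)\cup\nu(q')$ lies in a maximal simplex $\sigma$. If $\eta_\sigma$ is the corresponding vertex of $P(w)$, then
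\[
\langle w,q\rangle=\langle\beta_0,\eta_\sigma\rangle+\sum_{j\notin\sigma}q_j\,(w_j-\langle a_j,\eta_\sigma\rangle),
\]
where $q_j\in-\N$ and the last factors are positive; likewise for $q'$. So only finitely many such pairs have a given value of $\langle w,q+q'\rangle$.

Let $w^*$ be $w$ with the signs of the first $n$ entries changed. By \eqref{series} and density, the initial terms of $g$ for $w^*$ are, up to constants, the Fourier transforms of the finite sums $\sum\cL\int_\cT\langle w,D\rangle^iU_{q,q'}$ with $\langle w,q+q'\rangle$ fixed. The operator $\partial_ju_j$ and its conjugate act on $U_{q,q'}$ by $q_j+D_j$ and $q_j'+D_j$. So the $T_{q,q'}$ are generalized joint eigenvectors with distinct eigenvalues. It follows that the initial terms and the $T_{q,q'}$ are obtained from each other by differential operators, and that each $\supp T_{q,q'}$ is a union of coordinate subspaces. By Lemma \ref{flat},
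\[
\lim\nolimits_{w^*}\supp g=\bigcup\supp T_{q,q'} .
\]
Since $\pi(\supp g)=\Sigma(g)$, the projection of the left side is the limit of $\Sigma(g)$. This is the flat limit of a complex algebraic cone, so it has the dimension of $\Sigma(g)$. We conclude that $\codim\Sigma(g)\leq r$ if and only if some $T_{q,q'}$ is non-zero on
\[
\Omega_E=\{(x,c)\mid c_j\neq0\text{ for }j\notin E\}
\]
for some set $E\subset\{n+1,\dots,N\}$ with at most $r$ elements.

\smallskip\textbf{Step 3.} On $\Omega_E$, write the $j$-th factor of the transform of $U_{q,q'}$ as $D_j^{o_j}W_j(D_j)$ with $W_j(0)\neq0$. If $j\leq n$ or $j\in E$, then $o_j$ is the vanishing order of $U_j$. It is $0$ if $q_j,q_j'\in-\N$, and $1$ otherwise. For the other $j$ the factor is, up to a unit, the function
\[
D_j\,\frac{\gamma(q_j+D_j)}{\gamma(1-q_j'-D_j)}\,|c_j|_\C^{-q_j-D_j}\,\bar c_j^{\,q_j-q_j'}\qquad(c_j\neq0).
\]
So $o_j$ is $0$ if $q_j,q_j'\in-\N$, it is $2$ if both are positive integers, and it is $1$ otherwise. The Taylor coefficients $W_{j,i}$ of $W_j$ form a Jordan chain for an Euler operator, so they are linearly independent. On $\Omega_E$ we have
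\[
T_{q,q'}=\sum_{b\geq o}\Big(\cL\int_\cT D^b\Big)\bigotimes_jW_{j,b_j-o_j},
\]
a finite sum, which is non-zero if and only if one of its coefficients is. Finally, $b\geq o$ for some $E$ with at most $r$ elements exactly when $b$ is $r$-adapted to $(q,\nu(q'))$.
\end{proof}

\subsection{Localization at the origin}
We return to the notation of Section \ref{rhor}. For $k\geq1$, let $h_k$ be the coefficient of $(s-s_0)^{-k}$ in $H_K(\one,-s)$. Since $h_{k+1}=(\sum c_j\partial_{c_j}-s_0)h_k$, the support of $h_k$ is the set of points near which the pole has order at least $k$.

\begin{proposition}\label{key}
One has $\codim\Sigma(h_k)\leq r$ if and only if $k\leq\rho_r(A,s_0)$.
\end{proposition}

\begin{proof}
Let $\cL$ be the coefficient functional at $\beta_0$ that takes the constant terms in $\epsilon_1,\dots,\epsilon_n$ and then the coefficient of $(s-s_0)^{-k}$, where $s-s_0=-\epsilon_{n+1}$. So $h_k=\cL H_K$. For admissible $b$, the number $\cL\int_\cT D^b$ equals $I(b)$ if $n+1-|b|=k$, and zero otherwise. As $\Sigma(h_k)$ decreases with $k$, it suffices to prove that $\codim\Sigma(h_k)\leq r$ is equivalent to
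\begin{equation}\label{goal}
\cL\int_\cT D^b\neq0\quad\text{for some $r$-admissible }b .
\end{equation}

Consider the vectors $\tilde a_0=(0,1)$ and $\tilde a_j=(a_j,\omega_j)$ of $\Z^{n+1}\times\Z$, with matrix $\tilde\cA$ and cone $\tilde\cC$. Up to a unimodular change of basis, this is the configuration attached to $\tilde A=\{(|m|,m)\mid m\in A\}$, so the preceding results apply to it. Its transformed distribution is
\[
\tilde H_K(\alpha,-s,\zeta)\doteq\frac{\gamma(-s)}{\gamma(s+1)}\,|\lambda|_K^{\zeta+\sum\alpha_i-1}\,|y|^{\alpha-\one}\,|F(\lambda y,c)|_K^s .
\]
Hence the tangent terms of $h_k$ are the distributions $\tilde\cL\tilde H_K$, where $\tilde\cL$ is $\cL$ followed by taking the coefficient of $(\zeta-\zeta_0)^{-i-1}$, $i\geq0$. Only rational $\zeta_0$ occur, by \eqref{J}. These terms have finitely many supports. By Corollary \ref{tangent}, $\codim\Sigma(h_k)$ is the minimum of the numbers $\codim\pi(\supp\tilde\cL\tilde H_K)$.

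If $K=\R$, we pass to twisted complex distributions by Proposition \ref{compare}. Each $g=\tilde\cL\tilde H_\C^{\tilde v}$ satisfies $\pi(\supp g)=\Sigma(g)$, as in the proof of Corollary \ref{tangent}. So we may apply Proposition \ref{expand}, with the triangulation $\tilde\cT$ defined by $(-M,w')$. For large $M$ its maximal simplices are the sets $\{0\}\cup\sigma$, with $\sigma$ maximal in $\cT$. Therefore
\[
\int_{\tilde\cT}D_0^{b_0}D^b=\int_\cT(\zeta-\zeta_0-\langle\omega,D\rangle)^{b_0-1}D^b .
\]
The functional $\tilde\cL$ sends this to zero if $b_0\geq1$, and to $\cL\int_\cT\langle\omega,D\rangle^iD^b$ if $b_0=0$. Increasing $b$ preserves adaptedness, so we may take $i=0$. The point $\zeta_0$ is free.

We find that $\codim\Sigma(h_k)\leq r$ if and only if $\cL\int_\cT D^b\neq0$ for some $b$ that is $r$-adapted to a pair $(q,\nu(q'))$ of the following kind. The vector $q$ is an exponent, $q'\in q+\Z^N$, and there are $q_0,q_0'\in-\N$ such that $\tilde q=(q_0,q)$ and $\tilde q'=(q_0',q')$ satisfy
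\begin{equation}\label{lift}
\begin{aligned}
&\tilde\cA\tilde q'=\tilde\cA\tilde q&&\text{if }K=\C,\\
&\tilde\cA\tilde q'\in\tilde\cC\cap(\tilde\cA\tilde q+2\Z^{n+2})&&\text{if }K=\R .
\end{aligned}
\end{equation}
Only pairs with $\nu(q')\in\cT$ matter. To obtain \eqref{goal}, we show that the simplices $\nu(q')$ arising in this way are the companions of $q$.

Over $\C$ this is clear, since the last coordinate in \eqref{lift} can be adjusted by $q_0$ and $q_0'$. Let $K=\R$. The cells of $\omega$ are the faces of $\tilde\cC$ not containing $\tilde a_0$. So, for $\nu'\in\cT$, the cell $G=G(\nu')$ is the smallest face of $\tilde\cC$ containing $\nu'$. Suppose that \eqref{lift} holds with $\nu(q')=\nu'$. The entries of $\tilde q'$ outside $G$ are non-positive. Applying a linear form that defines $G$, we see that they vanish, and \eqref{parity} follows.

Conversely, let $\nu'$ be a companion of $q$. By \eqref{parity} there is $q'\in q+\Z^N$, supported on $G$, with $\cA(q-q')$ even. Subtract even integers to make $q_j'\leq0$ on $G\smallsetminus\nu'$. Then add a large even multiple of $1_{\nu'}$, and put $q_0'=0$. Since $\sum_{j\in\nu'}\tilde a_j$ is in the relative interior of the face $G$, we get $\nu(q')=\nu'$ and $\tilde\cA\tilde q'\in\tilde\cC$. A suitable $q_0\in\{0,-1\}$ gives \eqref{lift}.
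\end{proof}

\section{The Exact List of Poles}\label{proofs}

\subsection{From functions to mappings}
Regard $|\f_C(x)|_K^s$ as a distribution on $K^n\times K^{l\times A}$, and let $\h_k$ be its coefficient of $(s-s_0)^{-k}$, $k\geq1$. Let $H^{[l]}(s)$ and $h_k^{[l]}$ be the analogues of $H_K(\one,-s)$ and $h_k$ for $A^{[l]}$. Thus, with $t\in K^l$ a row vector,
\[
H^{[l]}(s)\doteq\frac{\gamma(-s)}{\gamma(s+1)}\,|t\f_C(x)|_K^s,\qquad t\f_C(x)=F(x,tC).
\]
By homogeneity in $C$, the supports of $\h_k$ and $h_k^{[l]}$ are again the sets where the pole has order at least $k$. Put
\[
\Sigma_k'=\{C\mid tC\in\Sigma(h_k)\text{ for some }t\neq0\}.
\]

\begin{lemma}\label{gauss}
(1) $(x,C)\in\supp\h_k$ if and only if $(0,x,C)\in\supp h_k^{[l]}$.

\noindent(2) $\Sigma(\h_{k+1})\subset\Sigma_k'\subset\Sigma(\h_k)$, and $\Sigma_k'=\Sigma(\h_k)$ if $s_0\notin-l-\kappa\N$.

\noindent(3) $\Sigma_k'$ has an interior point if and only if $\codim\Sigma(h_k)\leq l-1$.
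\end{lemma}

\begin{proof}
(1) By rotation invariance,
\begin{equation}\label{gaussint}
\int_{K^l}e^{-\|t\|^2}H^{[l]}(s)\,dt\doteq\gamma(-s)\,|\f_C(x)|_K^s ,
\end{equation}
and $\gamma(-s)$ is a unit at $s_0$. Replace $\|t\|^2$ by $\|tQ^{1/2}\|^2$, with $Q$ a positive definite symmetric or Hermitian matrix. Up to a power of $\det Q$, this replaces $C$ by $Q^{-1/2}C$ on the right. Now differentiate at $Q=1$. For every polynomial $p$ in the products $t_i\bar t_j$, the integral of $p\,e^{-\|t\|^2}H^{[l]}(s)$ is thus obtained from \eqref{gaussint} by a differential operator in $C$. The other monomials in $t,\bar t$ give zero by symmetry. Hermite functions span a dense subspace of the Schwartz space. Hence the pole of $|\f_C|_K^s$ on an open set $U$ has the same order as that of $H^{[l]}$ on $K^l\times U$. This proves (1), as $\supp h_k^{[l]}$ is closed and conic in $t$.

(2) For $t\neq0$, $H^{[l]}(s)$ is, up to a unit, the pull-back of $H_K(\one,-s)$ by the submersion $(t,x,C)\mapsto(x,tC)$. With (1), this gives $\Sigma_k'\subset\Sigma(\h_k)$. Let $C\notin\Sigma_k'$, and take a non-zero $\chi\geq0$ in $C_c^\infty(0,\infty)$. Then $\int\chi(|t|_K)H^{[l]}(s)\,dt$ has a pole of order less than $k$ near $(0,C)$. In polar coordinates, this integral is a non-zero constant times $\widehat\chi(s+l)/\gamma(s+l)$ times \eqref{gaussint}. We conclude because $\widehat\chi(s_0+l)>0$, and the poles of $\gamma(s+l)$ are simple and form the set $-l-\kappa\N$.

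(3) The set of pairs $([t],C)\in\mathbb P^{l-1}(K)\times K^{l\times A}$ with $tC\in\Sigma(h_k)$ has the same codimension as $\Sigma(h_k)$. If this is at least $l$, the image $\Sigma_k'$ has no interior point. Otherwise choose $C$ whose first row is a smooth point of $\Sigma(h_k)$ of maximal dimension, and whose other rows span a complement of the tangent space there. The intersection with $\{tC\mid t_1=1\}$ is transversal, so it persists for nearby $C$.
\end{proof}

\subsection{Dependence on the coefficients}

\begin{lemma}\label{cont}
Fix the $g_m$ in \eqref{form}, denote the resulting family by $\f(x,C)$, and let $C^0$ be non-degenerate. There are a neighborhood $V$ of $0$, a ball $U$ around $C^0$ and an entire function $B\neq0$ such that, for $\Phi$ supported in $V$,
\[
B(\alpha,s)\int\Phi(x)\,|x|^\alpha\,|\f(x,C)|_K^s\,dx
\]
is entire in $(\alpha,s)$ and continuous in $(\alpha,s,C)$ for $C\in U$. If $l>\delta$, it is real analytic in $C$, and $\|\f(x,C^0)\|\geq\mathrm{const}\cdot\max_{m\in A}\|x^m\|$ on $V$, with a positive constant.
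\end{lemma}

\begin{proof}
Pull back to the toric manifold of a simple fan subordinated to $\Gamma$. At a point over the origin, let $y_1,\dots,y_r$ be the vanishing toric coordinates. Then $\f$ is a monomial in $y_1,\dots,y_r$, which divides all the $x^m$, times an analytic mapping $\f^*(y,C)$. By non-degeneracy, for $C=C^0$ either $\f^*$ does not vanish at the point, or $y_1,\dots,y_r,f_1^*,\dots,f_l^*$ are part of a coordinate system, see \cite[Proposition 3.9]{VZ} and its proof. If $l>\delta$, only the first case occurs. Both cases persist for $C$ near $C^0$.

Take a finite partition of unity near the compact fibre over the origin. We obtain products of powers of the $|y_i|_K$, and in the second case of $|\f^*|_K$, integrated against smooth compactly supported amplitudes. The amplitudes are entire in $(\alpha,s)$ and smooth in $C$, and real analytic in $C$ in the first case. Since $|y|_K^s/\gamma(s+p)$ is an entire family of distributions on $K^p$, the assertions follow.
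\end{proof}

\begin{lemma}\label{special}
(1) If $\Sigma(\h_k)$ has no interior point, it contains no non-degenerate matrix.

\noindent(2) If it has an interior point, and $K=\C$ or $l\geq\delta+2$, then $\Sigma(\h_k)=K^{l\times A}$.

\noindent(3) One has $\ord_{s_0}(\f_C)\geq k$ for $C$ in a residual subset of the interior of $\Sigma(\h_k)$.
\end{lemma}

\begin{proof}
Let $C^0$ be non-degenerate. The face functions of $\f_{C^0}(\lambda y)$ for compact faces are the $\f_\tau(\lambda y)$, so this mapping is of type $\tilde A$. Apply Lemma \ref{cont} to it. On a fixed neighborhood of $(\lambda,y)=0$, every tangent term $g$ of $\h_k$ is then a continuous function of $C\in U$ with values in distributions. It vanishes for $C\notin\Sigma(\h_k)$.

(1) Here each $g$ vanishes for a dense set of $C$, hence for all $C\in U$. So $\Sigma(g)\cap U=\emptyset$, and $C^0\notin\Sigma(\h_k)$ by Corollary \ref{tangent}.

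(2) Over $\C$ the set $\Sigma(\h_k)$ is algebraic, by Lemmas \ref{supports} and \ref{gauss}(1). Let $l\geq\delta+2$. Then $g$ is real analytic in $C$, and the same argument shows that $\Sigma(\h_k)$ either contains $U$ or is disjoint from it. The matrices for which $\f_\tau$ has a zero in the torus form a semialgebraic set of codimension at least $l-\dim\tau\geq2$. So the non-degenerate matrices form a connected dense set, and the assertion follows.

(3) Take a non-degenerate interior point $C^0$ of $\Sigma(\h_k)$. Apply Lemma \ref{cont} to $\f_C$, with $U\subset\Sigma(\h_k)$. For each ball $V'\subset V$ around $0$, consider the $C\in U$ such that the coefficient of $(s-s_0)^{-k}$ in $|\f_C|_K^s$ is non-zero on $V'$. They form an open set by continuity, and a dense one because $U\subset\Sigma(\h_k)$. Intersect these sets over a sequence of balls shrinking to $0$.
\end{proof}

\subsection{Proofs of the theorems}

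\begin{proof}[Proof of Theorem \ref{ThB}]
By Lemma \ref{gauss}(1) and Proposition \ref{key} for $A^{[l]}$, the set $\Sigma(\h_k)$ has an interior point if and only if $k\leq R_l(s_0)$. By Lemma \ref{gauss}(3) and Proposition \ref{key} for $A$, the set $\Sigma_k'$ has one if and only if $k\leq\rho_{l-1}(A,s_0)$. So part (3) follows from Lemma \ref{gauss}(2).

Let $\f$ be of type $A$, written as in \eqref{form} with matrix $C^0$. By Lemma \ref{special}(1), $(0,C^0)\notin\supp\h_k$ whenever $k>R_l(s_0)$. As $s_0$ and $k$ vary, only finitely many sets $\supp h_k^{[l]}$ occur, hence only finitely many sets $\supp\h_k$. So there is one neighborhood of $(0,C^0)$ on which $|\f_C(x)|_K^s$ has a pole of order at most $R_l(s_0)$ at every $s_0$. The local diffeomorphism $(x,C)\mapsto(x,C+(g_m(x))_m)$ transfers this bound to $|\f(x,C)|_K^s$. By Lemma \ref{cont} it holds for the single value $C=C^0$. This proves (1). Part (2) follows from (1) and Lemma \ref{special}(2),(3), since $\Q$ is countable.
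\end{proof}

\begin{proof}[Proof of Theorem \ref{ThA}]
Theorem \ref{ThB} and Lemma \ref{comb} give (1), except for the bound $\rho(s_0)$ when $l>\delta$ and $s_0\in-l-\kappa\N$. Suppose that $h_k\neq0$. The torus action contains a one-parameter group contracting $K^N$ to the origin, so $0\in\Sigma(h_k)$. By Proposition \ref{key} with $r=N-n$, and Lemma \ref{comb}, we get $k\leq\rho(s_0)$. Thus $\mu_K(\one,-s)$ has a pole of order at most $\rho(s_0)$ on all of $K^N$.

Let $l>\delta$, put $C(x)=C^0+(g_m(x))_m$ and $u'=(u_j)_{j>n}$, and take a non-zero $\chi\geq0$ in $C_c^\infty(0,\infty)$. Integrating first over $z_{n+1}$ gives, for small negative $s$,
\[
\big\langle\mu_K(\one,-s),\ \Phi(x)\,\chi(|C(x)u'|_K)\big\rangle\doteq\widehat\chi(-s)\,Z_\Phi(s,\f).
\]
By the inequality in Lemma \ref{cont}, the function on the left has bounded support on the image of $z\mapsto(z^{a_j})$. So we may cut it off to a test function, and the identity continues meromorphically. As $\widehat\chi(-s_0)>0$, the proof of (1) is complete.

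If $l\geq\delta+2$, then $R_l(s_0)\geq\rho_{l-1}(A,s_0)=\rho(s_0)$ by Theorem \ref{ThB}(3) and Lemma \ref{comb}. Now (2) follows from (1) and Lemma \ref{special}(2),(3).
\end{proof}

\end{document}
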